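\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\pr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tod}{\stackrel{\mathsf d}{\longrightarrow}}

\title{A necessary and sufficient condition for the expansion of weighted long-memory empirical processes, with applications to $U$- and $V$-statistics}
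\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous mapping approach of Beutner and Z\"ahle to $U$- and $V$-statistics of linear long-memory sequences rests on a non-central limit theorem of order $p$ for the empirical process with weight $(1+|x|)^\lambda$. They assume smooth innovations with a finite moment of order $(4+2\lambda)\vee 2p$. We replace both assumptions by a tail condition that is necessary and sufficient, for all admissible $p$ and all $\lambda\ge0$. If the coefficients decay like $s^{-\beta}$, the critical moment order for the multilinear form of the expansion is $(\lambda\vee\beta^{-1})/(1-p(\beta-1/2))$. We also obtain the exact condition for the Appell form. In particular, the conjecture that $2+2\lambda$ moments suffice is true if $(2+2\lambda)\beta(1-p(\beta-1/2))>1$ and false if this number is less than one. As an application, we derive non-central limit theorems for $V$-statistics of any degree, with kernels that need not be locally of bounded variation.
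\end{abstract}

\section{Introduction}

The asymptotic theory of empirical processes under long memory begins with Dehling and Taqqu \cite{DT}, who treated functions of Gaussian sequences and applied their result to $U$-statistics. For linear sequences, Ho and Hsing \cite{HH} found an expansion of higher order. Unbounded kernels call for weighted sup-norms. Such norms were studied by Wu \cite{Wu} and by Beutner, Wu and Z\"ahle \cite{BWZ}, and in the Gaussian case by Buchsteiner \cite{Bu}. Beutner and Z\"ahle \cite{BZ} proved a weighted non-central limit theorem of higher order and deduced limit theorems for $U$- and $V$-statistics from it by the Continuous Mapping theorem; see Hsing and Wu \cite{HW} for a martingale approach to these statistics. In this article, we determine exactly for which innovations the non-central limit theorem of \cite{BZ} holds.

To describe the result, let $\eps$ and $\eps_i$, $i\in\Z$, be i.i.d.\ with mean zero and variance one, and let
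\begin{equation}\label{model}
X_t:=\sum_{s=0}^\infty a_s\eps_{t-s},\qquad a_s=s^{-\beta}\ell(s)\quad(s\ge1),\qquad \beta\in(\tfrac12,1).
\end{equation}
Here $a_0\in\R$, and $\ell$ is eventually positive and slowly varying. These are our only standing assumptions. Let $F$ be the distribution function (df) of $X_1$, which is infinitely differentiable by Lemma \ref{smooth} below, and let $\hat F_n$ be the empirical df of $X_1,\ldots,X_n$. Put $\bar Y_{n,0}:=1$ and
\[
\bar Y_{n,j}:=\frac1n\sum_{t=1}^n\ \sum_{0\le s_1<\cdots<s_j}\ \prod_{l=1}^ja_{s_l}\eps_{t-s_l},\qquad r_n:=n^{1/2-\beta}\ell(n).
\]
The remainder $\cE^*_{n,p}$ is defined by the expansion
\begin{equation}\label{expansion}
\hat F_n=\sum_{j=0}^p(-1)^j\,\bar Y_{n,j}\,F^{(j)}+\cE^*_{n,p}.
\end{equation}
We write $\cE_{n,p}$ for the remainder obtained when $\bar Y_{n,j}$ is replaced by $(j!\,n)^{-1}\sum_{t=1}^nA_{j;F}(X_t)$, where $A_{j;F}$ is the monic Appell polynomial of degree $j$ of $F$. Up to the choice of normalizing constants, Theorem 4.1 of \cite{BZ} states that for $p(2\beta-1)<1$
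\begin{equation}\label{nclt}
r_n^{-p}\,\cE_{n,p-1}\tod(-1)^pF^{(p)}Z_p
\end{equation}
with respect to the norm $\|G\|_\lambda:=\sup_x\phi_\lambda(x)|G(x)|$, where $\phi_\lambda(x):=(1+|x|)^\lambda$ and $Z_p$ is a multiple Wiener--It\^o integral. It is assumed there that $\ex|\eps|^{(4+2\lambda)\vee2p}<\infty$ and that the df of $\eps$ has $p+1$ derivatives in a weighted $L^2$-space. In Remark 4.2(ii) of \cite{BZ} it is conjectured that $2+2\lambda$ moments suffice if $\cE_{n,p-1}$ is replaced by $\cE^*_{n,p-1}$.

Our Theorem \ref{main} gives a necessary and sufficient condition for each of the two versions. If, for instance, the $a_s$ are nonnegative and $\ell$ has a positive finite limit, the condition is
\begin{equation}\label{power}
\lim_{y\to\infty}y^{\alpha}\,\pr[|\eps|>y]=0,
\end{equation}
with $\alpha$ as in the last two rows of Table \ref{tab}. No smoothness is needed, so the innovations may be discrete, and their tail need not be regularly varying.

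\begin{table}[ht]
\centering
\caption{Moment orders for the non-central limit theorem, with $H_p:=1-p(\beta-\frac12)\in(\frac12,1)$. The first five rows are sufficient conditions and also require smooth innovations. The last two give the critical order.}\label{tab}
\medskip
\begin{tabular}{lll}
\hline
Ho and Hsing \cite{HH} & $\cE^*$, $\lambda=0$ & $4$\\
Giraitis and Surgailis \cite{GS} & $p=1$, $\lambda=0$ & more than $2$\\
Wu \cite{Wu} & $\cE^*$ & $4+2\lambda$\\
Beutner, Wu and Z\"ahle \cite{BWZ} & $p=1$ & $2+2\lambda$\\
Beutner and Z\"ahle \cite{BZ} & $\cE$ & $(4+2\lambda)\vee2p$\\[3pt]
Theorem \ref{main}(i) & $\cE^*$ & $\max\{\lambda,1/\beta\}/H_p$\\
Theorem \ref{main}(ii) & $\cE$, $a_s\ge0$ & $\max\{\lambda,1/\beta,p-1\}/H_p$\\
\hline
\end{tabular}
\end{table}

The exponent $1/\beta$ appears because one innovation of size $y$ displaces about $y^{1/\beta}$ observations. This mechanism is known from Surgailis \cite{Su}, who obtained stable limits for sums of a bounded function of Appell rank $2$ or $3$ when the innovations have power tails. The idea of isolating the sum of the one-dimensional projections is also taken from his work. The exponent $\lambda$ reflects the competition between extreme observations and long memory, which Sly and Heyde \cite{SH} studied for Gaussian sequences. For a recent first-order reduction principle in the tails, with smooth innovations, see Scheffel, Oesting and Stupfler \cite{SOS}.

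Our proof starts from the Hoeffding decomposition of $\hat F_n$ with respect to the innovations. The terms of low order are smooth. We estimate them by decoupling and by an ergodic maximal inequality, without any loss in the tail condition. The remaining term is treated by Fourier analysis, using that $X_{t+k}-X_t$ is spread out on the scale $1/k$ whatever the law of $\eps$. We cover every regularly varying normalization of the sums with index in $(\frac12,1)$. The central limit regime $p(2\beta-1)\ge1$, in which $Z_p$ does not exist, is not treated.

Section \ref{sec2} introduces the tail condition. In Section \ref{sec3}, we show that it characterizes the size of the remainder in (\ref{expansion}). Section \ref{sec4} contains the non-central limit theorem and its consequences for $U$- and $V$-statistics.

\section{The notions of cluster function and smallness}\label{sec2}

We use Karamata's theorem and Potter's bounds freely; see Bingham, Goldie and Teugels \cite{BGT}. The letters $c,C$ denote positive constants that may change from line to line. Put $\bar a_s:=\sup_{u\ge s}|a_u|$ for $s\ge0$, so that $\bar a_s\sim a_s$. Sequences indexed by $s\ge0$ are extended by zero to $s<0$. Define
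\[
N(y):=\#\{s\ge0:\bar a_s|y|\ge1\},\qquad
\Psi_\lambda(y):=\max_{0\le s<N(y)}(s+1)(\bar a_s|y|)^\lambda,
\]
with $\max\emptyset:=0$. We call $\Psi_\lambda$ the \emph{cluster function}. An innovation $y$ moves about $s$ observations beyond the level $a_sy$, and $\Psi_\lambda(y)$ is the largest weighted count of this kind. Both functions are non-decreasing in $|y|$. The function $N$ is regularly varying with index $1/\beta$, and
\begin{equation}\label{kar}
\sum_{s\ge0}\min\{\bar a_sy,(\bar a_sy)^2\}\le C(1+N(y)),\qquad y\ge0.
\end{equation}
For large $y$, the definition and $N(2y)\le CN(y)$ give
\begin{equation}\label{psi}
\Psi_\lambda(y)\ge N(y)\vee(\bar a_0y)^\lambda,\qquad 2^\lambda\Psi_\lambda(y)\le\Psi_\lambda(2y)\le C\Psi_\lambda(y).
\end{equation}
Moreover, as $y\to\infty$,
\begin{equation}\label{psi2}
\Psi_\lambda(y)\asymp
\begin{cases}
N(y),&\lambda<1/\beta,\\
y^{1/\beta}\max_{1\le s\le N(y)}|\ell(s)|^{1/\beta},&\lambda=1/\beta,\\
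y^\lambda,&\lambda>1/\beta.
\end{cases}
\end{equation}

A \emph{scale} is a positive sequence $b=(b_n)$ that is regularly varying with an index $H\in(\frac12,1)$. A random variable $\zeta\ge0$ is called \emph{$b$-small} if $n\pr[\zeta>b_n]\to0$. Let $T$ be a bounded, positive, non-increasing function, regularly varying with index $-1/H$, such that $T(b_n)\sim1/n$. Then $\zeta$ is $b$-small if and only if $\pr[\zeta>z]=o(T(z))$. Thus smallness is preserved under sums and constant multiples. It implies $\ex\zeta^r<\infty$ for all $0<r<1/H$, and it holds if $\ex\zeta^r<\infty$ for some $r>1/H$.

\begin{lemma}\label{tools}
Let $b$ be a scale with index $H$.
\begin{itemize}
\item[(i)] Let $z_k\ge1$ with $\liminf z_{k+1}/z_k>1$, let $0\le\pi_k=o(T(z_k))$, and let $1\le v<1/H$. Then
\[
\sum_{k\ge0}z_k\min\{(n\pi_k)^{1/2},(n\pi_k)^{1/v}\}=o(b_n).
\]
\item[(ii)] Let $\zeta\ge0$ be integrable and not $b$-small, let $H_*:=\inf\{h>0:\ex\zeta^{1/h}<\infty\}$, and let $\theta\in(0,1)$. Then there is a scale $b'$ with index at most $H_*$ and $b_n=O(b_n')$ such that $\zeta^\theta$ is $b'$-small and $\zeta$ is not.
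\item[(iii)] Let $\|\cdot\|$ be the supremum of the moduli of countably many linear functionals, under each of which the series $\sum_i\xi_{n,i}(\eps_i)$ converges in probability. Suppose that $\|\sum_i\xi_{n,i}(\eps_i)\|=\oP(z_n)$. Let $E_n$ be Borel sets such that, for large $n$ and at least $\lfloor n/2\rfloor$ indices $i$,
\[
\|\xi_{n,i}(y)-\xi_{n,i}(y')\|\ge cz_n\qquad(y\in E_n,\ |y'|\le2).
\]
Then $n\pr[\eps\in E_n]\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the exponent $1/2$ if $z_k\le b_n$ and the exponent $1/v$ otherwise. Since $v<1/H<2$, Potter's bounds show that the $k$th term is at most $e_kb_n\min\{z_k/b_n,b_n/z_k\}^c$, where $e_k\to0$ does not depend on $n$. The claim follows because $z_k$ grows at least geometrically.

(ii) We have $H\le H_*\le1$. Take $b'=b$ if $H=H_*$. Otherwise take $b'_n=n^{H'}$ with $H\vee\theta H_*<H'<H_*$.

(iii) Let $(\tilde\eps_i)$ be an independent copy of $(\eps_i)$. The variables $\eta_i:=\xi_{n,i}(\eps_i)-\xi_{n,i}(\tilde\eps_i)$ are independent and symmetric. L\'evy's inequality $\pr[\sup_i\|\eta_i\|>z]\le2\pr[\|\sum_i\eta_i\|>z]$ (Ledoux and Talagrand \cite{LT}, Proposition 2.3) gives $\sup_i\|\eta_i\|=\oP(z_n)$. As $\pr[|\eps|\le2]\ge\frac34$, it follows that $(1-\frac34\pr[\eps\in E_n])^{\lfloor n/2\rfloor}\to1$.
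\end{proof}

\section{Expansion (\ref{expansion}): Conditions and estimates}\label{sec3}

\subsection{Conditions for the expansion}

From now on, $q$ is a fixed integer with $q(2\beta-1)>1$, and $S_n:=n\cE^*_{n,q}$.

\begin{theorem}\label{reduction}
Let $\lambda\ge0$, and let $b$ be a scale. Then the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Psi_\lambda(\eps)$ is $b$-small.
\item[(ii)] $\|S_n\|_\lambda=\oP(b_n)$.
\item[(iii)] There are random variables $c_{n,1},\ldots,c_{n,q}$ such that $\|n(\hat F_n-F)-\sum_{j=1}^qc_{n,j}F^{(j)}\|_\lambda=\oP(b_n)$.
\end{itemize}
\end{theorem}

Thus, if (i) fails, no other choice of the coefficients can restore the expansion. The proof occupies the rest of this section, in which $H$ denotes the index of $b$.

Put $\rho_k:=\sum_s\bar a_s\bar a_{s+k}$, $k\in\Z$. For every $\eta>0$ we have $\rho_k=O(|k|^{1-2\beta+\eta})$. Hence $(\rho_k)\in\ell^q$, and
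\begin{equation}\label{varY}
\ex(n\bar Y_{n,j})^2\le\sum_{t,t'=1}^n\rho_{t-t'}^j=O\bigl(n^{\max\{1,\,2-j(2\beta-1)\}+\eta}\bigr),\qquad j\ge1.
\end{equation}

Let $\ex_i$ denote integration over $\eps_i$, and let $\Delta_I:=\prod_{i\in I}(1-\ex_i)$ for finite $I\subset\Z$. A square integrable function $Z$ of the innovations is the orthogonal sum of its Hoeffding components $Z_I:=\Delta_I\ex[Z\mid\eps_i,i\in I]$, and $\Delta_IZ=\sum_{I'\supset I}Z_{I'}$. Let $P_{n,j}(x)$ be the sum of the components of $n\hat F_n(x)$ with $|I|=j$. Then $P_{n,0}=nF$ and
\begin{equation}\label{decomp}
S_n=\sum_{j=1}^qL_{n,j}+Q_n,\qquad L_{n,j}:=P_{n,j}-(-1)^jn\bar Y_{n,j}F^{(j)},\qquad Q_n:=n\hat F_n-\sum_{j=0}^qP_{n,j}.
\end{equation}
For finite $A\subset\N_0$, let $F_A$ be the df of $\sum_{s\notin A}a_s\eps_{-s}$, and write $\tau_zG:=G(\cdot-z)$. For a function $h$ of several variables, let $h^\circ$ be obtained by centering $h$ in each variable under the law of $\eps$. Centering removes every term that does not depend on all the variables. Therefore
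\begin{equation}\label{hA}
\begin{gathered}
L_{n,j}=\sum_{t=1}^n\sum_{|A|=j}h_A^\circ\bigl((\eps_{t-s})_{s\in A}\bigr),\\
h_A(y):=\prod_{s\in A}(\tau_{a_sy_s}-1)F_A-(-1)^j\Bigl(\prod_{s\in A}a_sy_s\Bigr)F^{(j)}.
\end{gathered}
\end{equation}
Under the assumptions of the lemmas below, these series and their derivatives in $x$ converge in mean, uniformly in $x$. We always use the resulting smooth versions.

\subsection{Smoothing by the coefficients}\label{secsmooth}

Choose $y_0$ such that the law of $\eps$ given $|\eps|\le y_0$ is non-degenerate. Let $\varphi$ be its characteristic function, and let $\vartheta:=\pr[|\eps|\le y_0]$. We may assume that $\eps_i=\delta_i\eps_i'+(1-\delta_i)\eps_i''$, where all variables on the right are independent, $\delta_i$ is Bernoulli with mean $\vartheta$, and $\eps_i'$ and $\eps_i''$ have the laws of $\eps$ given $|\eps|\le y_0$ and given $|\eps|>y_0$, respectively. If $\vartheta=1$, we take $\eps_i''=0$. Let $\mathcal G:=\sigma(\eps_i'':i\in\Z)$. For real $(c_s)\in\ell^2$,
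\begin{equation}\label{cf}
\bigl|\ex\bigl[e^{\mathrm iu\sum_sc_s\eps_{t-s}}\bigm|\mathcal G\bigr]\bigr|
\le\prod_s\bigl(1-\vartheta+\vartheta|\varphi(uc_s)|\bigr)
\le\exp\Bigl(-\frac\vartheta2\sum_s\bigl(1-|\varphi(uc_s)|^2\bigr)\Bigr).
\end{equation}
Let $\chi_k(u)$ be the right-hand side for $c_s=a_s-a_{s-k}$, the coefficients of $X_t-X_{t-k}$.

\begin{lemma}\label{fourier}
There is $\gamma>0$ such that for all $k\in\N_0$, $V\ge2$ and $1\le U\le V$,
\[
\int_U^V\chi_k(u)\frac{\dd u}u\le Ce^{-cU^\gamma}+\frac{C\log V}{1+k}.
\]
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. Choose $v_0>0$ such that $1-|\varphi(v)|^2\ge cv^2$ for $|v|\le v_0$. For large $u$, let $S$ be the least index with $2\bar a_Su\le v_0$. Then $a_Su\asymp1$ and $S=u^{1/\beta+o(1)}$. If $k\ge2S$, the indices $S\le s<2S$ contribute at least $cS$ to the sum in (\ref{cf}). If $k<2S$, we use the $5S$ indices $S+k\le s<6S+k$. For these, $|uc_s|\le v_0$, and by regular variation
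\[
-\sum_{s=S+k}^{6S+k-1}c_s=\sum_{s=S}^{S+k-1}a_s-\sum_{s=6S}^{6S+k-1}a_s\ge cka_S.
\]
By the Cauchy--Schwarz inequality they contribute at least $ck^2/S$. So, for fixed $0<\gamma<2-1/\beta$,
\[
\chi_k(u)\le Ce^{-c|u|^\gamma},\qquad|u|\le k.
\]
This takes care of the range $u\le k$.

Next, $\chi_k$ is a convergent product of compound Poisson characteristic functions, so it is a nonnegative characteristic function. Since the triangular function has a nonnegative Fourier transform, we obtain for every $a\in\R$
\[
\int_{a-k/2}^{a+k/2}\chi_k(u)\dd u\le2\int\Bigl(1-\frac{|u-a|}k\Bigr)_+\chi_k(u)\dd u\le2\int\Bigl(1-\frac{|u|}k\Bigr)_+\chi_k(u)\dd u\le C.
\]
Hence the range $k\le u\le V$ contributes at most $\sum_{1\le m\le V}C/(mk)$.
\end{proof}

Let $\HH_\lambda$ be the Hilbert space with norm given by $\|G\|_{\HH_\lambda}^2:=\int\phi_\lambda^2(G^2+G'^2)\dd x$. We have $\|G\|_\lambda\le C\|G\|_{\HH_\lambda}$ and $\|\tau_zG\|_{\HH_\lambda}\le\phi_\lambda(z)\|G\|_{\HH_\lambda}$.

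\begin{lemma}\label{smooth}
The dfs $F_A$, $|A|\le q$, are infinitely differentiable. Suppose that $\eps$ has a finite moment of some order greater than $\lambda$. Then for each $j\ge1$, uniformly in $|A|\le q$,
\begin{equation}\label{amalgam}
\sum_{m\in\Z}\phi_\lambda(m)\sup_{[m,m+1]}|F_A^{(j)}|\le C.
\end{equation}
In particular, $\|F_A^{(j)}\|_{\HH_\lambda}\le C$. Moreover,
\begin{equation}\label{shift}
\|\tau_zF_A^{(j)}-F^{(j)}\|_{\HH_\lambda}\le C\Bigl(|z|+\max_{s\in A}\bar a_s\Bigr),\qquad|z|\le q.
\end{equation}
\end{lemma}

\begin{proof}
Use (\ref{cf}) and the indices in $[S,2S)\setminus A$, with $S$ as above. This bounds the characteristic function of $F_A$ by $Ce^{-c|u|}$. So each derivative of $F_A$ exists and is bounded uniformly in $A$.

Let $p_m:=F_A(m+1)-F_A(m)$. On a unit interval we have the Landau--Kolmogorov inequality $\sup|G^{(j)}|\le C\sup|G|+C(\sup|G|)^{1-j/M}(\sup|G^{(M)}|)^{j/M}$, $M>j$. Applied to $G=F_A-F_A(m)$, it yields $\sup_{[m,m+1]}|F_A^{(j)}|\le C_\theta p_m^\theta$ for every $\theta\in(0,1)$. By Rosenthal's inequality, $\sum_m\phi_\mu(m)p_m\le C$ for some $\mu>\lambda$. For $\theta$ close to one, H\"older's inequality now gives (\ref{amalgam}).

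It follows that $\|\tau_zF_A^{(j)}-F_A^{(j)}\|_{\HH_\lambda}\le C(|z|+|z|^{\lambda\vee1})$ for all $z$. Since $F^{(j)}=\ex[\tau_ZF_A^{(j)}]$ with $Z=\sum_{s\in A}a_s\eps_{-s}$, this implies (\ref{shift}).
\end{proof}

\subsection{The terms of low order}

The next lemma will be applied to (\ref{hA}), and in Section \ref{sec4} to the Appell polynomials.

\begin{lemma}\label{canonical}
Let $\HH$ be a separable Hilbert space and $j\ge1$. For each tuple $\mathbf s=(s_1,\ldots,s_j)$ of distinct nonnegative integers, let $h_{\mathbf s}\colon\R^j\to\HH$ be measurable with
\[
\|h_{\mathbf s}(y)\|\le c_{s_1}\zeta(y_1)\prod_{l=2}^j\bar a_{s_l}d(y_l),
\]
where $c_s,\zeta,d\ge0$. Assume that:
\begin{itemize}
\item[(a)] $\zeta(\eps)$ is $b$-small and $\ex\,d(\eps)^2<\infty$,
\item[(b)] $(c_s)\in\ell^v$, where either $v=1$, or $j\ge2$ and $\max\{H,1-\frac1{2q}\}<1/v\le1$.
\end{itemize}
Then $\ex\|\sum_{t=1}^n\sum_{\mathbf s}h^\circ_{\mathbf s}(\eps_{t-s_1},\ldots,\eps_{t-s_j})\|=o(b_n)$, the series being convergent in mean.
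\end{lemma}

\begin{proof}
First restrict the sum to a finite set of tuples. Let $E_0:=\{\zeta\le1\}$, $E_k:=\{2^{k-1}<\zeta\le2^k\}$ and $\pi_k:=\pr[\eps\in E_k]$. Let $\Sigma_k$ be the sum formed from $h_{\mathbf s}(y)\eins_{E_k}(y_1)$, and let $r\in\{v,2\}$. By the decoupling inequality (de la Pe\~na and Gin\'e \cite{PG}, Theorem 3.1.1), $\ex\|\Sigma_k\|^r$ is at most a constant depending on $j$ times the same moment with the $j$ arguments taken from $j$ independent copies of $(\eps_i)$.

Let $\Omega'$ carry the last $j-1$ copies. The decoupled sum has the form $\sum_i\xi_i$, where $\xi_i$ is a centered function of the $i$th variable $\eps_i$ of the first copy, with values in the Hilbert space $\HH':=L^2(\Omega';\HH)$. Terms with different tuples $(t-s_2,\ldots,t-s_j)$ are orthogonal in $\HH'$. Hence
\[
\|\xi_i\|_{\HH'}^2\le C4^k(\eins_{E_k}(\eps_i)+\pi_k)^2\sum_{t,t'=1}^nc_{t-i}c_{t'-i}\rho_{t-t'}^{j-1}.
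\]
The double sum is at most $C(\sum_{t=1}^nc_{t-i}^v)^{2/v}$. This is clear for $v=1$. Otherwise it follows from Young's inequality, because $(\rho_k)\in\ell^q$ and $2/v+1/q\ge2$. Hilbert spaces have type $r$, and $\sum_i(\sum_{t=1}^nc_{t-i}^v)^{r/v}\le Cn$. Together with Jensen's inequality on $\Omega'$, this gives
\[
\ex\|\Sigma_k\|^r\le C\,\ex\Bigl\|\sum_i\xi_i\Bigr\|_{\HH'}^r\le C\sum_i\ex\|\xi_i\|_{\HH'}^r\le C2^{kr}n\pi_k.
\]
Lemma \ref{tools}(i) with $z_k=2^k$ yields the bound $o(b_n)$, uniformly in the finite set of tuples. For fixed $n$, the same estimates and dominated convergence show that the finite sums are Cauchy in mean.
\end{proof}

We shall need the condition
\begin{equation}\label{large}
\lambda\beta>\max\Bigl\{H,\ \beta,\ 1-\frac1{2q}\Bigr\}.
\end{equation}
It is important that (\ref{large}) holds for all $\lambda\ge1/\beta$ and also for some $\lambda<1/\beta$.

\begin{lemma}\label{low}
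\begin{itemize}
\item[(i)] Let $|\eps|^\lambda$ be $b$-small, and let $1\le j\le q$ and $M\in\N_0$ with $j+M\ge2$. If $\lambda\beta>1$, or if $j\ge2$ and (\ref{large}) holds, then $\ex\|L_{n,j}^{(M)}\|_\lambda=o(b_n)$.
\item[(ii)] If $\lambda>0$ and $\Psi_\lambda(\eps)$ is $b$-small, then $\ex\|L_{n,1}\|_\lambda=o(b_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\eps$ has finite moments of all orders below $\lambda/H$, so Lemma \ref{smooth} applies.

(i) Note that $\lambda>1$. For $s\in A$ put $z_s:=a_sy_s$ and $w_s:=\bar a_s(1+|y_s|)$. Let $w$ be the largest $w_s$, first attained at $s^*$. If $w\le1$, the identity
\[
\prod_{s\in A}(\tau_{z_s}-1)F_A^{(M)}=\prod_{s\in A}(-z_s)\int_{[0,1]^A}\tau_{\sum_su_sz_s}F_A^{(M+j)}\dd u
\]
and (\ref{shift}) give $\|h_A(y)^{(M)}\|_{\HH_\lambda}\le Cw^2\prod_{s\ne s^*}w_s$. If $w>1$, we apply the identity only to the factors with $s\ne s^*$. Since $M+j-1\ge1$, we obtain the bound $Cw^\lambda\prod_{s\ne s^*}w_s$. In both cases
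\[
\|h_A(y)^{(M)}\|_{\HH_\lambda}\le C\,\bar a_{s^*}^{\,\lambda\wedge2}(1+|y_{s^*}|)^\lambda\prod_{s\ne s^*}\bar a_s(1+|y_s|).
\]
Split $h_A$ into $j$ parts according to the value of $s^*$, and apply Lemma \ref{canonical} to each part with $c_s=C\bar a_s^{\lambda\wedge2}$. This sequence is in $\ell^v$ if $1/v<(\lambda\wedge2)\beta$, so condition (b) can be met.

(ii) Write $h_s:=h_{\{s\}}$. Let $y\ge1$ and $w:=\bar a_sy$. Then
\begin{equation}\label{variation}
\begin{split}
\phi_\lambda(x)\int_{-y}^y|\partial_uh_s(u)(x)|\dd u
&=\phi_\lambda(x)\int_{|z|\le|a_s|y}|F'(x)-F_{\{s\}}'(x-z)|\dd z\\
&\le C\min\{w,w^2\}+\phi_\lambda(x)\eins_{\{w\ge1,\ |x|\le2w\}}.
\end{split}
\end{equation}
For $w<1$ this follows from (\ref{shift}). For $w\ge1$ and $|x|>2w$ it follows from (\ref{amalgam}) and $\phi_\lambda(x)\le2^\lambda\phi_\lambda(x-z)$. In the remaining case we use that $F'_{\{s\}}$ is a density.

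Let $G_s(u):=\sum_{t=1}^n(\eins_{\{\eps_{t-s}\le u\}}-\pr[\eps\le u])$. Integration by parts gives
\[
L_{n,1}(x)=-\sum_{s\ge0}\int G_s(u)\,\partial_uh_s(u)(x)\dd u.
\]
For $k\ge1$ put $D_{s,k}:=\sup_{|u|>2^{k-1}}|G_s(u)|$ and $\pi_k:=\pr[|\eps|>2^{k-1}]$. Put $D_{s,0}:=\sup_u|G_s(u)|$ and $\pi_0:=1$. Let $1<r\le2$. By symmetrization and L\'evy's maximal inequality, $\ex D_{s,k}^r\le C\ex B^{r/2}\le Cn\pi_k$, where $B$ is binomial with parameters $n$ and $\pi_k$. The sequence $(D_{s,k})_{s\ge0}$ is stationary. So the dominated ergodic theorem (see Krengel \cite{Kr}) shows that $D_k^*:=\sup_{m\ge1}m^{-1}\sum_{s<m}D_{s,k}$ satisfies
\[
\ex(D_k^*)^r\le\Bigl(\frac r{r-1}\Bigr)^r\ex D_{0,k}^r\le Cn\pi_k.
\]

We apply (\ref{variation}) with $y=2^k$. For fixed $x$, the indices $s$ for which the indicator is nonzero form a set $\{0,\ldots,m-1\}$ with $m\le N(y)$. If $m\ge1$, then $m\phi_\lambda(x)\le m(3\bar a_{m-1}y)^\lambda\le3^\lambda\Psi_\lambda(y)$. Thus
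\[
\|L_{n,1}\|_\lambda\le C\sum_{k\ge0}\Bigl(\sum_{s\ge0}\min\{\bar a_s2^k,(\bar a_s2^k)^2\}D_{s,k}+\Psi_\lambda(2^k)D_k^*\Bigr).
\]
By (\ref{kar}), the $k$th term has mean at most $Cz_k(n\pi_k)^{1/r}$ with $z_k:=1+\Psi_\lambda(2^k)$. By (\ref{psi}), we have $\liminf z_{k+1}/z_k>1$ and $\pi_k\le\pr[\Psi_\lambda(\eps)\ge\Psi_\lambda(2^{k-1})]=o(T(z_k))$. Lemma \ref{tools}(i) with any $v\in(1,1/H)$ completes the proof.
\end{proof}

\subsection{The terms of high order}

\begin{lemma}\label{high}
Suppose that $\lambda\beta>H$ and that $|\eps|^\lambda$ is $b$-small. Then $|X_1|^\lambda$ is $b$-small and $\|Q_n\|_\lambda=\oP(b_n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Preliminary bounds.} There is $r<1/H$ with $\sum_s\bar a_s^{\lambda r}<\infty$. So for each $c_0>0$ Potter's bounds give
\begin{equation}\label{tailsum}
\sum_s\pr[|a_s\eps|>c_0R]=o(T(R^\lambda)),\qquad R\to\infty.
\end{equation}
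For independent centered $\zeta_i$ with total variance at most $B$, the inequality of Fuk and Nagaev \cite{FN} states that $\pr[|\sum_i\zeta_i|>x,\ \sup_i|\zeta_i|\le y]\le2(eB/(xy))^{x/y}$. Hence $X_t^I:=\sum_{i\notin I}a_{t-i}\eps_i$ satisfies, uniformly in $I\subset\Z$,
\begin{equation}\label{FN}
\pr\Bigl[|X_t^I|>R/4,\ \sup_s|a_s\eps_{t-s}|\le c_0R\Bigr]\le CR^{-1/(2c_0)}.
\end{equation}
For small $c_0$, these two bounds show that $|X_1|^\lambda$ is $b$-small.

Choose $\mu\in(\lambda,\lambda/H)$ such that $\mu\beta>1$ and $H\mu/\lambda>\frac32-\beta$. Then $(b_n^{\mu/\lambda})$ is a scale for which $|\eps|^\mu$ and $\Psi_\mu(\eps)$ are small. Lemmas \ref{smooth} and \ref{low}, together with (\ref{varY}), give
\begin{equation}\label{Pbound}
\ex\|P_{n,j}^{(M)}\|_\mu=o(b_n^{\mu/\lambda}),\qquad1\le j\le q,\ M\in\N_0.
\end{equation}

\emph{Step 2: A local estimate.} Fix $\eta\in(0,\frac12)$, and let $c_0:=\min\{\eta/2,1/(8q+8)\}$. We consider pairs $(R,\nu)$ of two kinds:
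\[
R=0,\quad\nu=n;\qquad\text{or}\qquad n^\eta\le R\le b_n^{1/\lambda},\quad\nu=2(b_n/R^\lambda)^{1/H+\eta}.
\]
In both cases $b_n^{\mu/\lambda}\le C\nu\phi_\mu(R)$. For $R>0$, (\ref{tailsum}) and Potter's bounds give $\sum_s\pr[|a_s\eps|>c_0R]\le C\nu/n$, and the right-hand side of (\ref{FN}) is at most $C/n$. We claim that for large $n$
\begin{equation}\label{local}
\ex\sup_{|x|\ge R}|Q_n(x)|\le C\nu^{1/2+(2q+4)\eta},
\end{equation}
with $C$ independent of $n$ and $R$.

Take an integer $M\ge1/\eta$ and a smooth function $\omega$ with compact support in $(-1,1)$, integral one, and vanishing moments of orders $1,\ldots,M-1$. Put $U:=\nu^\eta$ and $W:=U^2$, and let $\cK$ be convolution with $W\omega(W\cdot)$. Then
\begin{equation}\label{split}
Q_n=(1-\cK)\,n(\hat F_n-F)+\cK Q_n-\sum_{j=1}^q(1-\cK)P_{n,j}.
\end{equation}
By Taylor's formula and (\ref{Pbound}), the last sum contributes at most $CW^{-M}\nu\le C$ to (\ref{local}). The other two terms are treated in Steps 3 and 4.

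\emph{Step 3: High frequencies.} Since $F=\ex\hat F_n$, it suffices by Jensen's inequality to bound $(1-\cK)n\hat F_n$. Let $J:=\{1,\ldots,n\}$ if $R=0$, and otherwise
\[
J:=\Bigl\{1\le t\le n:\ \sup_s|a_s\eps''_{t-s}|>c_0R\Bigr\},
\]
with $\eps''_i$ as in Section \ref{secsmooth}. The set $J$ is $\mathcal G$-measurable, and $\ex|J|\le C\nu$. For large $n$ and $t\notin J$ we have $\sup_s|a_s\eps_{t-s}|\le c_0R$. The function $(1-\cK)\eins_{[X_t,\infty)}$ is bounded by $C$ and vanishes outside $(X_t-1,X_t+1)$. So, by (\ref{FN}), the indices $t\notin J$ contribute at most $C$ to (\ref{local}).

Let $G:=\sum_{t\in J}\eins_{[X_t,\infty)}$ and $\widehat G(u):=\sum_{t\in J}e^{\mathrm iuX_t}$. We use Esseen's smoothing inequality (Petrov \cite{Pe}, Chapter V, Theorem 2). If $G$ is bounded and non-decreasing, and $G_1$ is differentiable, of bounded variation and has the same limits at $\pm\infty$, then their Fourier--Stieltjes transforms satisfy
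\[
\sup|G-G_1|\le C\int_{-V}^V|\widehat G(u)-\widehat G_1(u)|\frac{\dd u}{|u|}+\frac CV\sup|G_1'|.
\]
Take $G_1=\cK G$ and $V=W\nu$. We have $|G_1'|\le CW|J|$ and $|\widehat G(u)-\widehat G_1(u)|\le C|\widehat G(u)|\min\{1,|u/W|^M\}$. Since $(U/W)^M\le1/\nu$, it follows that
\[
\sup|(1-\cK)G|\le\frac{C|J|}\nu+C\int_U^V|\widehat G(u)|\frac{\dd u}u.
\]
By (\ref{cf}), $\ex[|\widehat G(u)|^2\mid\mathcal G]\le\sum_{t,t'\in J}\chi_{|t-t'|}(u)$. Lemma \ref{fourier} therefore yields
\[
\ex\Bigl[\int_U^V|\widehat G(u)|^2\frac{\dd u}u\Bigm|\mathcal G\Bigr]\le C|J|^2e^{-cU^\gamma}+C|J|\log(2+|J|)\log V.
\]
The Cauchy--Schwarz inequality and then Jensen's inequality give
\[
\ex\sup|(1-\cK)G|\le C\,\ex\bigl[|J|/\nu+|J|^{1/2+\eta}\log V\bigr]\le C\nu^{1/2+2\eta}.
\]

\emph{Step 4: Low frequencies.} Put $K(x):=\int_{-\infty}^{Wx}\omega(u)\dd u$. For a random function $G$, let $\|G\|_*^2:=\ex\int_{|x|\ge R}(G^2+G'^2)\dd x$. The variable $\cK Q_n(x)$ is the sum of the Hoeffding components of $\sum_tK(x-X_t)$ of order greater than $q$, and likewise for the derivatives in $x$. Hence
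\begin{equation}\label{ES}
\ex\sup_{|x|\ge R}|\cK Q_n(x)|^2\le\|\cK Q_n\|_*^2\le\sum_{|I|=q+1}\Bigl\|\sum_{t=1}^n\Delta_IK(\cdot-X_t)\Bigr\|_*^2.
\end{equation}
Let $(\tilde\eps_i)$ be an independent copy of $(\eps_i)$, and put $z_i:=a_{t-i}\eps_i$ and $\tilde z_i:=a_{t-i}\tilde\eps_i$. Then $\Delta_IK(\cdot-X_t)$ is the mean over $(\tilde\eps_i)$ of
\[
\Xi:=\prod_{i\in I}(\tau_{z_i}-\tau_{\tilde z_i})\,\tau_{X_t^I}K.
\]
We have $\|\Xi\|_{\HH_0}\le CW^{q+2}\prod_{i\in I}|z_i-\tilde z_i|$, and the same bound holds with any one factor of the product omitted.

Let $R>0$. If $|X_t^I|+\sum_{i\in I}(|z_i|+|\tilde z_i|)\le R-1$, then $\Xi$ vanishes on $\{|x|\ge R\}$. Otherwise, either $|X_t^I|>R/4$, or $|z_l|\vee|\tilde z_l|>c_0R$ for some $l\in I$. In the first case we use the full product, and in the second we omit the $l$th factor. By independence and Step 2,
\[
\|\Delta_IK(\cdot-X_t)\|_*\le CW^{q+2}\sum_{l\in I}\sigma_{t-l}\prod_{i\in I\setminus\{l\}}\bar a_{t-i},\qquad
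\sigma_s^2:=\frac\nu n\bar a_s^2+\pr[|a_s\eps|>c_0R].
\]
For $R=0$ this holds with $\sigma_s:=\bar a_s$. In both cases $\sum_s\sigma_s^2\le C\nu/n$. So (\ref{ES}) is at most
\[
CW^{2q+4}\sum_{t,t'=1}^n\Bigl(\sum_l\sigma_{t-l}\sigma_{t'-l}\Bigr)\rho_{t-t'}^q\le CW^{2q+4}\nu.
\]
In view of (\ref{split}), this proves (\ref{local}).

\emph{Step 5: Summation over the levels.} Choose $\eta$ so small that
\[
\eta\lambda+\tfrac12+(2q+4)\eta<H,\qquad\kappa:=1-(1/H+\eta)\bigl(\tfrac12+(2q+4)\eta\bigr)>0.
\]
Fix $\theta\in(0,1)$. Apply (\ref{local}) with $R=0$ on $\{|x|\le n^\eta\}$, and with $R=2^mn^\eta$, $m\ge0$, on $\{R\le|x|\le2R\}$. Summing a geometric series, we get
\[
\ex\sup_{|x|^\lambda\le\theta b_n}\phi_\lambda(x)|Q_n(x)|\le o(b_n)+C\theta^\kappa b_n,
\]
where $C$ does not depend on $\theta$.

Now consider the range $|x|^\lambda>\theta b_n$. With probability tending to one, it contains no observation. On this event, uniformly in that range,
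\[
n\phi_\lambda(x)|\hat F_n(x)-F(x)|\le n\phi_\lambda(x)\pr[|X_1|\ge|x|]=o(b_n),
\]
because $|X_1|^\lambda$ is $b$-small and $zT(z)$ has negative index. By (\ref{Pbound}), the supremum of $\phi_\lambda|P_{n,j}|$ over the same range is $\oP(b_n)$ for $1\le j\le q$. Letting $\theta\to0$ finishes the proof.
\end{proof}

\subsection{Necessity of the tail condition}

The next lemma shows that the trace of one large innovation cannot be removed by subtracting derivatives of $F$.

\begin{lemma}\label{lower}
Suppose that:
\begin{itemize}
\item[(a)] $\eps$ has a finite moment of some order greater than $\lambda$,
\item[(b)] assertion (iii) of Theorem \ref{reduction} holds,
\item[(c)] $\|S_n-L_{n,1}\|_\lambda=\oP(b_n)$.
\end{itemize}
Then $\Psi_\lambda(\eps)$ is $b$-small.
\end{lemma}

\begin{proof}
Since $1/\beta<2$, there is $\mu>\lambda\vee1/\beta$ such that $\eps$ has a finite moment of order greater than $\mu$. So Lemma \ref{smooth} and (\ref{variation}) hold with $\mu$ in place of $\lambda$.

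Taking Fourier transforms shows that $F',\ldots,F^{(q)}$ are linearly independent. Hence there are points $x_1,\ldots,x_q$ and a basis $e_1,\ldots,e_q$ of their span with $e_l(x_k)=\eins_{\{l=k\}}$. The operator $\Lambda G:=G-\sum_lG(x_l)e_l$ is bounded for $\|\cdot\|_\lambda$ and annihilates the span. By (b) and (c),
\begin{equation}\label{LamL}
\|\Lambda L_{n,1}\|_\lambda=\oP(b_n).
\end{equation}
Put $\Gamma_m(y):=\sum_{s<m}h_s(y)$. We claim that for all large $m$ and $|y|$,
\begin{equation}\label{lb}
\|\Lambda\Gamma_m(y)\|_\lambda\ge c\min\{\Psi_\lambda(y),m\}.
\end{equation}
We treat $y>0$; for $y<0$ one uses the left tail in the same way. Let $m':=m\wedge N(y)$. Up to a multiple of $F'$, the function $\Gamma_m(y)$ equals
\[
G:=\sum_{s<m'}(\tau_{a_sy}-1)F_{\{s\}}+\sum_{m'\le s<m}h_s(y).
\]
The second sum is empty unless $m'=N(y)$. By (\ref{variation}) and (\ref{kar}), its norm $\|\cdot\|_\mu$ is at most $Cm'$. Thus $\|G\|_0\le Cm'$ and $\|\Lambda G-G\|_\mu\le Cm'$. Markov's inequality gives a constant $x_0$ such that, for all $s$ and all $x\ge x_0$,
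\[
F_{\{s\}}(x)-F_{\{s\}}(x-a_sy)\ge\tfrac12\eins_{\{a_sy\ge2x\}}-Cx^{-\mu}.
\]
Consequently,
\begin{equation}\label{count}
-\Lambda\Gamma_m(y)(x)\ge\tfrac12\#\{s<m':a_sy\ge2x\}-Cm'x^{-\mu},\qquad x\ge x_0.
\end{equation}
We have $\bar a_{m'-1}y\ge1$. So, for fixed $x$, the count in (\ref{count}) is at least $(1+o(1))(2x)^{-1/\beta}m'$ as $m'\to\infty$. Since $\mu>1/\beta$, a large fixed $x$ gives
\begin{equation}\label{lb0}
\|\Lambda\Gamma_m(y)\|_\lambda\ge cm'.
\end{equation}
This proves (\ref{lb}) if $m'=m$.

Let $m'=N(y)$. Choose $s_0$ such that $a_s\ge\bar a_s/2$ for $s\ge s_0$. For large $y$ there is $s_1\in[2s_0,N(y))$ with $(s_1+1)(\bar a_{s_1}y)^\lambda\ge c\Psi_\lambda(y)$. Put $x:=\bar a_{s_1}y/4$. If $x<x_0$, then $\Psi_\lambda(y)\le Cm'$, and (\ref{lb0}) suffices. If $x\ge x_0$, the count in (\ref{count}) is at least $(s_1+1)/2$, so that $\|\Lambda\Gamma_m(y)\|_\lambda\ge c\Psi_\lambda(y)-Cm'$. Together with (\ref{lb0}), this proves (\ref{lb}).

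Finally, collect in $L_{n,1}$ the terms that depend on $\eps_i$. For $1\le i\le n/2$, their sum is $\Gamma_{n-i+1}(\eps_i)$ minus its mean. By (\ref{variation}), $\|\Gamma_m(y')\|_\lambda\le C$ for all $m$ and $|y'|\le2$. In view of (\ref{LamL}), (\ref{lb}) and $b_n=o(n)$, Lemma \ref{tools}(iii) applies with $z_n=b_n$ and $E_n=\{\Psi_\lambda>b_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By (\ref{decomp}) and Lemmas \ref{low}(i) and \ref{high},
\begin{equation}\label{key}
\|S_n-L_{n,1}\|_\lambda=\oP(b_n)\quad\text{whenever (\ref{large}) holds and $|\eps|^\lambda$ is $b$-small.}
\end{equation}

(i)$\Rightarrow$(ii). By (\ref{psi2}), condition (i) is the same for all $\lambda<1/\beta$. So we may increase $\lambda$ until (\ref{large}) holds. By (\ref{psi}), $|\eps|^\lambda$ is $b$-small. Now (\ref{key}) and Lemma \ref{low}(ii) give (ii).

(ii)$\Rightarrow$(iii) is trivial.

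(iii)$\Rightarrow$(i). First let $\lambda\ge1/\beta$. The function in (iii) has a jump of size at least one at each $X_t$. Hence $\max_{t\le n}|X_t|=\oP(b_n^{1/\lambda})$. Write $(X_t)_{t=1}^n=\sum_i\eps_i(a_{t-i})_{t=1}^n$. If $a_s\ne0$, then at least $n$ of the coefficient vectors have maximum norm at least $|a_s|$. So Lemma \ref{tools}(iii) shows that $|\eps|^\lambda$ is $b$-small. Now (\ref{key}) and Lemma \ref{lower} give (i).

Next let $\lambda<1/\beta$, and suppose that (i) fails. Then $\zeta:=N(\eps)=\Psi_0(\eps)$ is not $b$-small. Since $\ex\eps^2<\infty$, we have $H_*\le1/(2\beta)<1$ in Lemma \ref{tools}(ii). Choose $\lambda'$ and $\theta$ with
\[
\max\Bigl\{\frac1{2\beta},\ \beta,\ 1-\frac1{2q}\Bigr\}<\lambda'\beta<\theta<1,
\]
and let $b'$ be the scale given by that lemma. Then $|\eps|^{\lambda'}\le C(1+\zeta^\theta)$ is $b'$-small, and (\ref{key}) for $\lambda'$ and $b'$ yields $\|S_n-L_{n,1}\|_0=\oP(b_n')$. Assertion (iii) also holds with $0$ and $b'$ in place of $\lambda$ and $b$. By Lemma \ref{lower}, $\zeta$ is $b'$-small, which is a contradiction.
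\end{proof}

\section{The use of the expansion for non-central limit theorems}\label{sec4}

Let $\D_\lambda$ be the space of c\`adl\`ag functions with finite norm $\|\cdot\|_\lambda$, equipped with the $\sigma$-algebra generated by the coordinate projections. As in \cite{BZ}, convergence in distribution is meant in the sense of Pollard \cite{Po}. With a two-sided standard Brownian motion $B$, put $Z_0:=1$ and
\[
Z_j:=\int_{u_1<\cdots<u_j<1}\Bigl(\int_0^1\prod_{l=1}^j(v-u_l)_+^{-\beta}\dd v\Bigr)B(\mathrm du_1)\cdots B(\mathrm du_j),\qquad j(2\beta-1)<1.
\]
Under our standing assumptions, Theorem 3.4 of Bai and Taqqu \cite{BT} gives, for $p(2\beta-1)<1$,
\begin{equation}\label{joint}
(r_n^{-j}\bar Y_{n,j})_{j=1}^p\tod(Z_j)_{j=1}^p.
\end{equation}

\subsection{The empirical process}

Put $p':=p-1$, except when $p\ge4$ and $\sum_sa_s^{p-1}=0$, in which case $p':=p-2$. The exception can occur only if $p$ is even and some $a_s$ is negative.

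\begin{theorem}\label{main}
Let $(X_t)$ be as in (\ref{model}), let $\lambda\ge0$, and let $p\in\N$ with $p(2\beta-1)<1$.
\begin{itemize}
\item[(i)] We have $r_n^{-p}\cE^*_{n,p-1}\tod(-1)^pF^{(p)}Z_p$ in $\D_\lambda$ if and only if
\begin{equation}\label{cond}
n\,\pr[\Psi_\lambda(\eps)>nr_n^p]\longrightarrow0.
\end{equation}
In this case $\|\cE^*_{n,p}\|_\lambda=\oP(r_n^p)$.
\item[(ii)] Let $\ex|\eps|^{p-1}<\infty$, so that $\cE_{n,p-1}$ is defined. Then (\ref{nclt}) holds in $\D_\lambda$ if and only if (\ref{cond}) holds and
\begin{equation}\label{cond2}
n\,\pr[|\eps|^{p'}>nr_n^p]\longrightarrow0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
(i) The sequence $(nr_n^p)$ is a scale with index $H_p=1-p(\beta-\frac12)$. By (\ref{psi2}), condition (\ref{cond}) follows from any finite moment of order above $\alpha:=(\lambda\vee1/\beta)/H_p$, and it implies that all moments of order below $\alpha$ are finite. If $\ell$ has a positive finite limit, it is equivalent to (\ref{power}). For part (ii) the same holds with $\alpha=\max\{\lambda,1/\beta,p'\}/H_p$. Since $H_p>\frac12$, this number is always less than $(4+2\lambda)\vee2p$.

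(ii) We always have $\lambda/H_p<2+2\lambda$. So the condition $\ex|\eps|^{2+2\lambda}<\infty$ conjectured in \cite{BZ} is sufficient for the convergence in part (i) if $(2+2\lambda)\beta H_p>1$. It is not sufficient if $(2+2\lambda)\beta H_p<1$. A counterexample that satisfies the smoothness assumption of \cite{BZ} is the standardized Student distribution with degrees of freedom strictly between $2+2\lambda$ and $1/(\beta H_p)$. For $p\ge2$ we have $2\beta H_p\le4\beta(1-\beta)<1$, so the conjecture fails for small $\lambda$ whatever the admissible $\beta$. For $p=2,3$, such a failure is already indicated by the stable limits of Surgailis \cite{Su}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b_n:=nr_n^p$ for large $n$, and note that $p<q$.

(i) By (\ref{varY}), $n\bar Y_{n,j}=\oP(b_n)$ for $p<j\le q$. If (\ref{cond}) holds, Theorem \ref{reduction} and Lemma \ref{smooth} therefore give $\|\cE^*_{n,p}\|_\lambda=\oP(r_n^p)$. The convergence follows from (\ref{joint}) and Slutsky's lemma. Conversely, the convergence implies that the distance of $r_n^{-p}\cE^*_{n,p-1}$ from the line $\R F^{(p)}$ tends to zero in probability. So assertion (iii) of Theorem \ref{reduction} holds, and (\ref{cond}) follows.

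(ii) The last argument also shows that (\ref{nclt}) implies (\ref{cond}). Hence we may assume (\ref{cond}). For $p\le2$ we have $\cE_{n,p-1}=\cE^*_{n,p-1}$, and (\ref{cond2}) is automatic. So let $p\ge3$. Then
\begin{equation}\label{diff}
n(\cE^*_{n,p-1}-\cE_{n,p-1})=\sum_{j=2}^{p-1}(-1)^j\Theta_{n,j}F^{(j)},\qquad
\Theta_{n,j}:=\sum_{t=1}^n\frac{A_{j;F}(X_t)}{j!}-n\bar Y_{n,j}.
\end{equation}
Let $A_k$ be the monic Appell polynomials of $\eps$. We use the formula of Avram and Taqqu \cite{AT},
\[
\frac{A_{j;F}(X_t)}{j!}=\sum_{k_0+k_1+\cdots=j}\ \prod_{s\ge0}\frac{a_s^{k_s}A_{k_s}(\eps_{t-s})}{k_s!}.
\]
It needs only $j$ moments. Indeed, for finite moving averages it is the multiplicativity of the formal series $e^{zX}/\ex e^{zX}$, and one passes to the limit using that (\ref{model}) converges in $L^j$.

The terms with all $k_s\le1$ add up to $n\bar Y_{n,j}$ after summation over $t$. Group the other terms according to their nonzero exponents, and let $k\ge2$ be the largest exponent in a group. The remaining exponents are at most $j/2$. So, if $|\eps|^k$ is small for some scale, Lemma \ref{canonical} applies to the group with
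\[
v=1,\qquad c_s=|a_s|^k,\qquad\zeta=|A_k|,\qquad d(y)=C(1+|y|)^{j/2}.
\]
In particular, $\Theta_{n,j}=\oP(b_n)$ if $|\eps|^j$ is $b$-small. Moreover, for every scale $b'$ for which $|\eps|^{j-1}$ is small,
\begin{equation}\label{pure}
\Theta_{n,j}=\frac1{j!}\sum_iw_{n,i}A_j(\eps_i)+\oP(b_n'),\qquad w_{n,i}:=\sum_{t=1}^na_{t-i}^j.
\end{equation}

Assume (\ref{cond2}). Then $\Theta_{n,j}=\oP(b_n)$ for $j\le p'$. In the exceptional case, it remains to treat $j=p-1\ge3$. Since $\sum_sa_s^j=0$ and $3\beta>\frac32$, we have
\[
\sum_i|w_{n,i}|\le2\sum_s(s\wedge n)|a_s|^j\le2\sqrt n\sum_s\sqrt s\,|a_s|^j=O(\sqrt n).
\]
So (\ref{pure}) gives $\Theta_{n,j}=\oP(b_n)$ in this case too. Now (\ref{nclt}) follows from (\ref{diff}) and part (i).

Conversely, assume (\ref{nclt}), and let $j:=p'$. Then $j\ge2$ and $\sum_sa_s^j\ne0$. By linear independence, some finite linear combination of point evaluations equals one at $F^{(j)}$ and zero at the other functions among $F',\ldots,F^{(p)}$. Applied to $r_n^{-p}\cE_{n,p-1}$ or to $r_n^{-p}\cE^*_{n,p-1}$, it gives $\oP(1)$. Thus $\Theta_{n,j}=\oP(b_n)$ by (\ref{diff}).

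Suppose that $|\eps|^j$ is not $b$-small. Lemma \ref{tools}(ii) provides a scale $b'$ with $b_n=O(b'_n)$ for which $|\eps|^{j-1}$ is small and $|\eps|^j$ is not. By (\ref{pure}), $\sum_iw_{n,i}A_j(\eps_i)=\oP(b_n')$. But $|w_{n,i}|\ge c$ for $1\le i\le n/2$ and large $n$. Lemma \ref{tools}(iii) then shows that $|\eps|^j$ is $b'$-small, a contradiction.
\end{proof}

\subsection{$U$- and $V$-statistics}

Let $\MM_\lambda$ be the space of finite signed measures $\mu$ on $\R$ with $\int\phi_\lambda\dd|\mu|<\infty$, normed by
\[
\|\mu\|:=|\mu(\R)|+\bigl\|\mu((-\infty,\cdot\,])-\mu(\R)\eins_{[0,\infty)}\bigr\|_\lambda.
\]
For a Borel function $g\colon\R^m\to\R$, put $\Phi_g(\mu_1,\ldots,\mu_m):=\int g\dd\mu_1\cdots\mathrm d\mu_m$ and $V_g(F):=\Phi_g(\mathrm dF,\ldots,\mathrm dF)$. Let $|g|_\lambda$ be the supremum of $|\Phi_g|$ over finitely supported measures of norm at most one. By summation by parts, this is a weighted variation in the sense of Fr\'echet \cite{Fr}: the increments of $g$ are added with signs of product form. In \cite{BZ} their absolute values are added, which is more restrictive.

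\begin{lemma}\label{frechet}
If $|g|_\lambda<\infty$, then $|g(x)|\le2^m|g|_\lambda\prod_l\phi_\lambda(x_l)$, and $|\Phi_g(\mu_1,\ldots,\mu_m)|\le|g|_\lambda\prod_l\|\mu_l\|$ for all $\mu_1,\ldots,\mu_m\in\MM_\lambda$.
\end{lemma}

\begin{proof}
The point mass at $x$ has norm at most $2\phi_\lambda(x)$, which gives the first bound. We extend the second bound one argument at a time. Approximate the positive and the negative part of that argument by multiples of the empirical measures of i.i.d.\ samples drawn from them. The integrals converge almost surely by the strong law of large numbers. The measures converge almost surely in norm, by the Glivenko--Cantelli theorem on $[-R,R]$ and the strong law for $\phi_\lambda\eins_{\{|\cdot|>R\}}$, with $R\to\infty$.
\end{proof}

For fixed $p$, we assign the \emph{order} $j$ to the measure $\mathrm dF^{(j)}$, $0\le j<p$, and the order $p$ to an arbitrary element of $\MM_\lambda$ with total mass zero. The order of a tuple is the sum of the orders assigned to its entries.

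\begin{corollary}\label{vstat}
Let $\lambda\ge0$ and $m,p,\kappa\in\N$ with $p(2\beta-1)<1$ and $\kappa\le mp$. Assume that:
\begin{itemize}
\item[(a)] condition (\ref{cond}) holds,
\item[(b)] $|g|_\lambda<\infty$,
\item[(c)] $\Phi_g$ vanishes on all tuples of orders $1,\ldots,\kappa-1$.
\end{itemize}
Then
\[
r_n^{-\kappa}\bigl(V_g(\hat F_n)-V_g(F)\bigr)\tod(-1)^\kappa\sum_{\substack{0\le j_1,\ldots,j_m\le p\\j_1+\cdots+j_m=\kappa}}\Phi_g\bigl(\mathrm dF^{(j_1)},\ldots,\mathrm dF^{(j_m)}\bigr)Z_{j_1}\cdots Z_{j_m}.
\]
If $m=2$, the same holds with $U_{g,n}:=\frac1{n(n-1)}\sum_{t\ne t'}g(X_t,X_{t'})$ in place of $V_g(\hat F_n)$.
\end{corollary}

\begin{proof}
By (\ref{amalgam}), all $\mathrm dF^{(j)}$ belong to $\MM_\lambda$, and they have mass zero for $j\ge1$. Hence $\mathrm d\cE^*_{n,p-1}$ has mass zero. Insert (\ref{expansion}), with $p-1$ in place of $p$, into each argument of $\Phi_g$, and expand. The term of order zero is $V_g(F)$, and the terms of orders $1,\ldots,\kappa-1$ vanish. By Theorem \ref{main}(i),
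\[
\|\cE^*_{n,p-1}-(-1)^p\bar Y_{n,p}F^{(p)}\|_\lambda=\oP(r_n^p).
\]
So Lemma \ref{frechet} and (\ref{joint}) show that the terms of order above $\kappa$ are $\oP(r_n^\kappa)$. The Continuous Mapping theorem gives the stated limit for the terms of order $\kappa$.

For $m=2$, we have $(n-1)(U_{g,n}-V_g(\hat F_n))=V_g(\hat F_n)-n^{-1}\sum_tg(X_t,X_t)$. Let $b_n=nr_n^p$. Lemma \ref{high}, with $\lambda$ increased as in the proof of Theorem \ref{reduction} if necessary, shows that $\phi_\lambda(X_1)$ is $b$-small. Truncation at $b_n$ and Karamata's theorem then give $\sum_t\phi_\lambda(X_t)^2=\oP(b_n^2)$. Since $1/n=o(r_n^{2p})$, Lemma \ref{frechet} yields $U_{g,n}-V_g(\hat F_n)=\oP(r_n^{2p})$.
\end{proof}

For $\kappa=p$, assumption (c) only says that the finitely many coefficients $\Phi_g(\mathrm dF^{(j_1)},\ldots,\mathrm dF^{(j_m)})$ with $1\le j_1+\cdots+j_m<p$ vanish. Taking $\kappa>p$ is useful for degenerate kernels, as the first example shows.

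\begin{example}[Rate $r_n^3$]
Let $g(x_1,x_2)=x_1(|x_2|-1)$, and suppose that $F$ is symmetric with $\ex|X_1|=1$. This is Example 4.8 of \cite{BZ}, where $\beta<\frac23$ and smooth innovations with more than six moments are needed. Here $\Phi_g(\mu_1,\mu_2)=\int x\dd\mu_1\int(|x|-1)\dd\mu_2$, so $|g|_\lambda<\infty$ for any $\lambda\in(1,1/\beta)$. The first factor vanishes for $\mathrm dF$, and the second for $\mathrm dF$ and $\mathrm dF'$. Corollary \ref{vstat} with $p=2$ and $\kappa=3$ gives
\[
r_n^{-3}\,V_g(\hat F_n)\tod2F'(0)Z_1Z_2
\]
for all $\beta<\frac34$, provided that $\eps$ has a finite moment of order above $1/(2\beta(1-\beta))$. The order $8/3$ always suffices.
\end{example}

\begin{example}[A kernel of locally unbounded variation]
Let $g(x_1,x_2)=(x_1+x_2)\log|x_1+x_2|$, with $0\log0:=0$. Its mixed derivative $1/(x_1+x_2)$ is not locally integrable, so the representation of \cite{BZ} is not available. However, if $\mu_1,\mu_2$ are finitely supported with mass zero and have dfs $G_1,G_2$, then
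\[
|\Phi_g(\mu_1,\mu_2)|=\Bigl|\mathrm{p.v.}\!\iint\frac{G_1(x_1)G_2(x_2)}{x_1+x_2}\dd x_1\dd x_2\Bigr|\le\pi\|G_1\|_{L^2}\|G_2\|_{L^2},
\]
by the $L^2$-bound for the Hilbert transform. Also, $|\int g(x,0)\dd\mu_1(x)|\le\int|G_1(x)|\,|1+\log|x||\dd x$. Every measure is the sum of one with mass zero and a multiple of the point mass at zero. Hence $|g|_\lambda<\infty$ for all $\lambda>1$, and assumption (b) of Corollary \ref{vstat} holds.
\end{example}

\end{document}
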